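\documentclass[conference,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\newcommand{\En}[1]{{\rm E}_n\left[{#1}\right]}
\newcommand{\av}[1]{\left\langle{#1}\right\rangle}
\newcommand{\ind}[1]{1\{{#1}\}}
\newcommand{\SNR}{{\rm SNR}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bB}{{\bf B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The High-SNR Capacity of a Cascade of \\ Nonlinear, Dispersive, and Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the split-step Fourier model of an optical fiber is studied. For two or more steps, the capacity per sample is shown to be at most $\frac12\log(1+\SNR)$ plus a constant that depends on the nonlinearity and the dispersion, but not on the number of steps or samples. This halves the pre-log of the known upper bound. If the number of steps is at least $\SNR^2$, which includes the continuous-space limit, then the capacity is $\frac12\log(\SNR/2)+o(1)$, uniformly in the number of samples. The role of the simulation bandwidth is discussed.
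\end{abstract}

\section{Introduction}
\label{sec:intro}
The known bounds on the capacity of dispersive fiber models are far apart at high signal-to-noise ratio (SNR). Kramer, Yousefi, and Kschischang~\cite{KYK} proved that the split-step cascade with $K$ steps and $L$ samples carries at most $\log(1+\SNR)$ per sample, see also~\cite{YKK}. Lower bounds that grow with $K$ were given in~\cite{KAD}. Sefidgaran and Yousefi~\cite{SY} obtained the lower bound $\frac12\log(\SNR/2)+o(1)$ for a closely related cascade with fixed $L$ and $K\ge\SNR^{2/3}$. Upper bounds that grow more slowly than $\log\SNR$ are available in special regimes: zero dispersion~\cite{YK,KDA}, infinite nonlinearity~\cite{SY}, and steps whose dispersion does not shrink as the SNR grows~\cite{Yousefi,SY}. For a dispersive fiber in the continuous-space limit $K\to\infty$, we know of no upper bound that improves on~\cite{KYK}.

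This paper closes the gap. We show that $\frac12\log(1+\SNR)$ plus a constant is an upper bound for all $K\ge2$, all $L$, and every dispersion profile. We then show that the capacity for large $K$ is $\frac12\log(\SNR/2)+o(1)$. Both the converse and the achievability are uniform in $L$, so they apply to the capacity per unit time.

We retain the observation of~\cite{KYK} that only the noise changes entropy, but we replace the entropy power inequality by an estimate that uses the nonlinearity. The nonlinear step converts Fisher information about a phase into a much larger Fisher information about an amplitude, and noise converts the latter into entropy. The phases therefore cannot remain sharply defined. Transferring derivative estimates through a shear is the idea behind hypocoercivity~\cite{Villani}, and our use of backward martingales is in the spirit of~\cite{FJ}. We also use first-order averaging for oscillator chains, see e.g.~\cite{DH}, and test densities as in~\cite{LM}. The constant $-\frac12\log2$ and the half-Gaussian input amplitude are familiar from phase noise channels~\cite{Lapidoth,YK}.

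We stress that the results concern the discrete-time cascade of~\cite{KYK}. They do not settle the capacity of a waveform channel whose bandwidth may grow with the power.

Sec.~\ref{sec:prelim} collects entropy inequalities, and Sec.~\ref{sec:signal} gives the model and the two theorems. Sec.~\ref{sec:bound} proves the general upper bound. Secs.~\ref{sec:converse} and~\ref{sec:ach} prove the two halves of the high-SNR formula. Sec.~\ref{sec:discussion} treats interpretations and limitations, and Sec.~\ref{sec:conclusions} is a summary.

\section{Preliminaries}
\label{sec:prelim}
Logarithms are natural and $j=\sqrt{-1}$. We identify $\mathbb C^L$ with $\mathbb R^{2L}$ and write $\ul u\cdot\ul v={\rm Re}(\ul u^\dag\ul v)$. The letter $c$ denotes absolute constants that may change from line to line.

\subsection{Entropy and Divergence}
We use three standard facts~\cite{Cover}. For any density $q$ on $\mathbb C$, we have
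\begin{align}
 \sum_\ell h(Y_\ell\,|\,Y_m,\,m\ne\ell)\le h(\ul Y)\le\sum_\ell\E{-\log q(Y_\ell)}. \label{eq:hbounds}
\end{align}
If the law of $Y$ has divergence $\mathsf D$ from a probability measure $\Pi$, then data processing gives
\begin{align}
 \Pr[Y\in\set A]\le\frac{\mathsf D+\log2}{\log(1/\Pi(\set A))}. \label{eq:event}
\end{align}

\subsection{Scores and Fisher Information}
Let $\ul Y$ have a positive Schwartz density $\rho$. Its \emph{score} is $\ul s=\nabla\log\rho(\ul Y)\in\mathbb C^L$. Its \emph{phase scores} $p_\ell={\rm Im}(Y_\ell^*s_\ell)$ are the derivatives of $\log\rho$ with respect to $\arg Y_\ell$. Note that $|p_\ell|\le|Y_\ell||s_\ell|$.

Form $\ul Y^+$ by adding independent proper Gaussian noise of variance $t$ to each entry. Convolution with the noise density commutes with translations and with the rotation of any one entry. The scores of $\ul Y^+$ are thus
\begin{align}
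 \ul s^+=\E{\ul s\,|\,\ul Y^+},\qquad p_\ell^+=\E{p_\ell\,|\,\ul Y^+}. \label{eq:proj}
\end{align}
In particular, adding noise decreases Fisher information. Applying this to the noise alone, and then integrating de Bruijn's identity~\cite[Sec.~17.7]{Cover}, we obtain
\begin{align}
 \E{\|\ul s^+\|^2}\le\frac{4L}{t},\qquad h(\ul Y^+)-h(\ul Y)\ge\frac t4\,\E{\|\ul s^+\|^2}. \label{eq:debruijn}
\end{align}

\subsection{Entropy in Polar Coordinates}
\begin{lemma}\label{lem:polar}
Let $Y\in\mathbb C$ have a positive Schwartz density, and put $r=|Y|$, $J=\E{|s|^2}$, and $\bar p=\E{|p|\,\big|\,r}$. Then $\E{1/r}\le\sqrt J$ and, for every $R>0$,
\begin{align*}
 h(Y)\ge\tfrac12\log(2\pi e)-\log\left(\sqrt J+\frac2R\right)+\E{\log\frac{2\pi r}{(1+R/r)(1+\pi\bar p)}}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
We have $h(Y)=h(r)+h(\arg Y|r)+\E{\log r}$. A density $f$ on the circle satisfies $\max f\le\frac1{2\pi}+\frac12\int|f'|$, so $h(\arg Y|r)\ge\E{\log(2\pi/(1+\pi\bar p))}$.

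Now let $f$ be the density of $r$, and let $s_r$ be the radial component of $s$. Then $f'/f=1/r+\E{s_r|r}$, and $\int f'=0$ gives $\E{1/r}\le\sqrt J$. We continue with a transport argument, cf.~\cite{Cordero}. Let $\Gamma$ be the increasing function that makes $\Gamma(r)$ standard normal, and let $\eta=r/(r+R)$. Since $\eta\Gamma f/r$ is integrable, $\eta\Gamma f$ tends to zero along some sequences $r\to0$ and $r\to\infty$. Integration by parts gives
\begin{align*}
 \E{\eta\Gamma'}=-\E{\Gamma\,(\eta'+\eta/r+\eta s_r)}\le2/R+\sqrt J.
\end{align*}
Finally, $h(r)=\frac12\log(2\pi e)-\E{\log\Gamma'}$, and $\E{\log\Gamma'}\le\log\E{\eta\Gamma'}+\E{\log(1+R/r)}$ by Jensen's inequality.
\end{IEEEproof}

\section{Signal Propagation}
\label{sec:signal}
\subsection{The Cascade}
The model of~\cite{KYK} divides a fiber of length $z^*$ into $K$ steps and uses an even number $L$ of samples at rate $B$. Each step multiplies every sample $a$ by $\exp(j\gamma|a|^2z^*/K)$, applies an all-pass filter, and adds white proper Gaussian noise of variance $\sigma^2/K$ per sample. We divide the signal by $\sigma$ and move the noise in front of the filter, which does not change its law. With input $\ul a_0=\ul X$, the cascade becomes
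\begin{align}
 \ul y_k=N(\ul a_{k-1})+\ul v_k,\qquad \ul a_k=\bU\ul y_k,\qquad k=1,\ldots,K \label{eq:model}
\end{align}
where
\begin{align*}
 N(\ul a)_\ell=a_\ell\,e^{jg|a_\ell|^2/K},\qquad g=\gamma\sigma^2z^*,\qquad\bU=e^{j\bH/K}.
\end{align*}
The entries of the $\ul v_k$ are independent and proper Gaussian with variance $1/K$. We allow any $L\ge1$ and any Hermitian $\bH$, whose spectral norm we denote by $\beta$. The capacity per sample at $\SNR=P$ is
\begin{align*}
 C=\sup\left\{\tfrac1LI(\ul X;\ul a_K):\ \E{\|\ul X\|^2}\le LP\right\}.
\end{align*}

In~\cite{KYK}, $\bH$ is circulant with eigenvalues $-4b\,(\min(i,L-i)/L)^2\,{\rm sign}(\beta_2)$, $0\le i<L$, where $b=|\beta_2|z^*B^2/8$. Thus $\beta=b$. An entry at cyclic distance $d=d(\ell,m)\ge1$ from the diagonal has magnitude $2b/(L\sin(\pi d/L))^2$, so that
\begin{align}
 |H_{\ell m}|\le\frac{b}{\max(1,d(\ell,m))^2}. \label{eq:decay}
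\end{align}
Under~\eqref{eq:decay}, the absolute row and column sums of $\bH$ are at most $5b$.

\subsection{Results}
\begin{theorem}\label{thm:1}
There is an absolute constant $c_0$ such that, for all $K\ge2$, $L\ge1$, $P>0$, $g\ne0$, and Hermitian $\bH$,
\begin{align}
 C\le\frac12\log(1+P)+\frac12\log\left(1+\frac{1+\beta}{|g|}\right)+c_0. \label{eq:thm1}
\end{align}
\end{theorem}
\begin{theorem}\label{thm:2}
Fix $g\ne0$ and $b\ge0$. As $P\to\infty$, we have
\begin{align}
 C=\frac12\log\frac P2+o(1) \label{eq:thm2}
\end{align}
uniformly over all $L\ge1$, all $K\ge P^2$, and all Hermitian $\bH$ that satisfy~\eqref{eq:decay}.
\end{theorem}

By complex conjugation, we may assume that $g>0$. We write
\begin{align*}
 Q=1+P,\qquad\kappa=\sqrt{1+(1+\beta)/g}.
\end{align*}
Since $N$ and $\bU$ preserve energy, we have $\E{\|\ul y_k\|^2}\le LQ$. We also have $\|\bU-{\bf I}\|\le\beta/K$.

\subsection{Propagation of Samples}
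Symbols such as $y_k$ refer to sample $\ell$ when the sample index is omitted. Fix a step $n$ and put $r=|y_n|$. For $k\le n$, define
\begin{align*}
 \phi_k=\frac gK|a_k|^2,\qquad\omega_k=\exp\Big(j\sum_{i=k}^{n-1}\phi_i\Big),\qquad
 D_k=\sum_{i=k+1}^{n-1}|a_i-y_i|,\qquad Z_k=\Big|\sum_{i=k+1}^n\omega_iv_i\Big|.
\end{align*}
The identity $\omega_{k+1}y_{k+1}=\omega_ka_k+\omega_{k+1}v_{k+1}$ gives
\begin{align}
 |y_n-\omega_ka_k|\le D_k+Z_k,\qquad|y_n-\omega_ky_k|\le D_{k-1}+Z_k. \label{eq:frame}
\end{align}
The ratio $\omega_i/\omega_1$ is determined by $\ul X,\ul v_1,\ldots,\ul v_{i-1}$. Hence the $Z_k$ are magnitudes of partial sums of independent proper Gaussian variables of variance $1/K$.

Given a set $\set N$ of steps, we write $\av{\cdot}$ for the expectation when, in addition, $\ell$ is uniform over the samples and $n$ is uniform over $\set N$. We write $\av{\cdot}_k$ if $\set N=\{k\}$.

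\subsection{Propagation of Scores}
Given $\ul X$, each $\ul y_k$ has a positive Schwartz density. Let $\ul s_k$ and $p_k$ be its conditional scores, and let $\ul s_k'=\bU\ul s_k$ and $p_k'={\rm Im}(a_k^*s_k')$ be those of $\ul a_k$. Define
\begin{align*}
 h_k=\tfrac1Lh(\ul y_k|\ul X),\qquad J_k=\tfrac1L\E{\|\ul s_k\|^2}.
\end{align*}
The maps $N$ and $\bU$ preserve volume, so~\eqref{eq:debruijn} gives
\begin{align}
 J_k\le4K\quad(k\ge1),\qquad h_k-h_{k-1}\ge\frac{J_k}{4K}\quad(k\ge2). \label{eq:growth}
\end{align}
Differentiating in polar coordinates shows that $N(\ul a_k)$ has score $e^{j\phi_k}(s_k'-\frac{2g}Kp_k'a_k)$ and phase score $p_k'$. Let ${\rm E}_k$ denote the expectation given $\ul X,\ul y_k,\ldots,\ul y_K$. By~\eqref{eq:proj} and the Markov property, we have
\begin{align}
 s_{k+1}={\rm E}_{k+1}\left[e^{j\phi_k}\Big(s_k'-\frac{2g}Kp_k'a_k\Big)\right],\qquad p_{k+1}={\rm E}_{k+1}\left[p_k'\right]. \label{eq:rec}
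\end{align}

Finally, let $\bar p$ be the expectation of $|p_n|$ given $\ul X$, $r$, and the other $L-1$ samples of $\ul y_n$. We apply Lemma~\ref{lem:polar} to each conditional entropy in~\eqref{eq:hbounds} and use Jensen's inequality. The result is $\av{1/r}_k\le\sqrt{J_k}$ and
\begin{align}
 h_k\ge\tfrac12\log(2\pi e)-\log\left(\sqrt{J_k}+\frac2R\right)+\av{\log\frac{2\pi r}{(1+R/r)(1+\pi\bar p)}}_k. \label{eq:polar}
\end{align}

\section{Capacity Bound}
\label{sec:bound}
The proof of Theorem~\ref{thm:1} has two parts.
\begin{enumerate}
\item Solve the recursion~\eqref{eq:rec} for the phase score, and bound it by the Fisher information.
\item Show that a large mutual information forces a large Fisher information, and hence rapid entropy growth.
\end{enumerate}

\subsection{The Phase Score}
Consider a window of $w<n$ steps and put $\tau=w/K$. Sums over $k$ run over $n-w\le k<n$. Let $\lambda_k=\max(0,1-D_k/r)$. Both $\lambda_k$ and $\omega_{k+1}$ are functions of $\ul y_{k+1},\ldots,\ul y_n$. We multiply the first identity in~\eqref{eq:rec} by $\lambda_k\omega_{k+1}$, apply ${\rm E}_n$, and sum:
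\begin{align}
 \frac{2g}K\sum_k\En{\lambda_k\omega_ka_kp_k'}=\En{\lambda_{n-w}\omega_{n-w}s_{n-w}'}-s_n+\sum_{k>n-w}\En{\omega_k(\lambda_ks_k'-\lambda_{k-1}s_k)}. \label{eq:tele}
\end{align}
The right-hand side has magnitude at most $\En{A}$, where
\begin{align*}
 A=|s_n|+|s_{n-w}'|+\sum_{k>n-w}\left(|s_k'-s_k|+\frac{|a_k-y_k|\,|s_k|}r\right).
\end{align*}
The second identity in~\eqref{eq:rec} gives
\begin{align*}
 \Omega_k:=p_n-\En{p_k'}=\sum_{i=k+1}^{n-1}\En{p_i'-p_i}.
\end{align*}
Put $\theta_k=|1-\lambda_k\omega_ka_k/y_n|$. Dividing~\eqref{eq:tele} by $2g\tau y_n$, we obtain the basic inequality
\begin{align}
 |p_n|\le\frac{\En{A}}{2g\tau r}+\frac1w\sum_k\Big(\En{\theta_k|p_k'|}+|\Omega_k|\Big). \label{eq:key}
\end{align}
Furthermore, we have
\begin{align}
 \theta_k\le\frac{2D_k+Z_k}r,\qquad\theta_k|p_k'|\le\left(4D_k+4Z_k+\frac{Z_k^2}r\right)|s_k'|. \label{eq:theta}
\end{align}
The first bound follows from~\eqref{eq:frame} and $1-\lambda_k\le D_k/r$. For the second, use $|p_k'|\le(r+D_k+Z_k)|s_k'|$, together with the first bound if $D_k<r$ and with $\theta_k=1$ if $D_k\ge r$.

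\begin{lemma}\label{lem:phase}
Let $w_0\ge1$, $t=w_0/K$, and $\set N\subseteq\{w_0+1,\ldots,K\}$. Suppose that $\av{J_{n-i}}\le S^2$ for $0\le i\le w_0$. Then, with $\chi=\min(1,r/\sqrt Q)^{3/4}$,
\begin{align*}
 \av{\chi|p_n|}\le150\,\kappa S/\sqrt t.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $w\le w_0$ and $x=\beta\sqrt Q\,(w-1)/K$. Under $\av{\cdot}$, the root-mean-square values of $a_k-y_k$, $s_k'-s_k$, $D_k$, $Z_k$, and $Z_k^2$ are at most $\beta\sqrt Q/K$, $\beta S/K$, $x$, $1$, and $\sqrt2$, respectively. Since
\begin{align}
 |p_i'-p_i|\le|a_i-y_i||s_i'|+|y_i||s_i'-s_i| \label{eq:dp}
\end{align}
we have $\av{|\Omega_k|}\le2xS$. If $\max(1,x)\le R\le\sqrt Q$, then~\eqref{eq:key}, \eqref{eq:theta}, and the Cauchy--Schwarz inequality give
\begin{align}
 \av{|p_n|\,\ind{r\ge R}}\le\left(\frac2{g\tau R}+6x+6\right)S. \label{eq:level}
\end{align}

We use a different window for each amplitude scale. For $i\ge0$, put $R=2^{-i}\sqrt Q$ and $u=2^{i/2}\kappa/\sqrt t\ge1$. Let $\set A_0=\{r\ge\sqrt Q\}$, and let $\set A_i=\{R\le r<2R\}$ for $i\ge1$. We claim that $\av{|p_n|1_{\set A_i}}\le14uS$.

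If $R\le u$, then $|p_n|\le r|s_n|$ gives the bound $2RS\le2uS$. If $R>u$, choose $w=\lceil K/(guR)\rceil$. We have $w\le w_0$ because $guR\ge g\kappa^2/t\ge1/t$. Moreover, $1/(g\tau R)\le u$ and
\begin{align*}
 x\le\frac{\beta\sqrt Q}{guR}\le\frac{\kappa^22^i}u\le u<R.
\end{align*}
The claim now follows from~\eqref{eq:level}. Finally, $\chi\le2^{3(1-i)/4}$ on $\set A_i$, and $14\cdot2^{3/4}\sum_{i\ge0}2^{-i/4}<150$.
\end{IEEEproof}

\subsection{Entropy Growth}
Define the excess rate and the entropy deficit by
\begin{align*}
 \iota=\tfrac1LI(\ul X;\ul a_K)-\log(\kappa\sqrt Q),\qquad\delta_k=\log(\pi eQ)-h_k-\log(\kappa\sqrt Q).
\end{align*}
The sequence $\delta_k$ is decreasing. Data processing gives
\begin{align}
 \delta_k-\iota\ge\log(\pi eQ)-\tfrac1Lh(\ul y_k)\ge0. \label{eq:deficit}
\end{align}

\begin{lemma}\label{lem:deficit}
Let $K\ge2$, $\alpha\ge0$, and $0<z\le1$. If $\iota\ge-\alpha$, then $\delta_k\le c(\alpha,z)$ for all $k\ge\max(2,zK)$, where $c(\alpha,z)$ depends only on $\alpha$ and $z$.
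\end{lemma}
\begin{IEEEproof}
Let $k\ge0$ and $w\ge1$ with $k+2w\le K$. We apply Lemma~\ref{lem:phase} with $w_0=w$, $\set N=\{k+w+1,\ldots,k+2w\}$, and $S^2=\frac1w\sum_{i=k+1}^{k+2w}J_i$. Put
\begin{align*}
 T=\av{\log^+(\sqrt Q/r)},\qquad\Theta=\log\left((2+S)\sqrt{K/w}\right).
\end{align*}
Averaging~\eqref{eq:polar} with $R=1$, we have
\begin{align}
 \av{h_n}&\overset{(a)}{\ge}\av{\log(r\chi)}-\log(2+S)-\log(1+S)-\log\left(1+\pi\av{\chi|p_n|}\right)\nonumber\\
 &\overset{(b)}{\ge}\tfrac12\log Q-\tfrac74T-\log\kappa-3\Theta-c \label{eq:hlow}
\end{align}
where $(a)$ uses $1+\pi\bar p\le(1+\pi\chi\bar p)/\chi$, $\av{1/r}\le S$, and Jensen's inequality, and $(b)$ uses Lemma~\ref{lem:phase}.

Small amplitudes also reduce the output entropy. In~\eqref{eq:hbounds}, choose $q(y)$ proportional to $\max(1,\sqrt Q/|y|)^{15/8}e^{-|y|^2/Q}$. This gives $\av{h(\ul y_n)}/L\le\log Q-\frac{15}8T+c$. Subtracting~\eqref{eq:hlow} and using data processing, we find that
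\begin{align*}
 -\alpha\le\iota\le-T/8+3\Theta+c.
\end{align*}
Inserting the resulting bound on $T$ into~\eqref{eq:hlow} gives
\begin{align}
 \delta_{k+2w}\le\av{\delta_n}\le45\,\Theta+14\alpha+c. \label{eq:iter}
\end{align}

First choose $k=0$ and $w=1$. Then $S^2\le8K$ by~\eqref{eq:growth}, so $\delta_2\le45\log K+14\alpha+c$. This proves the lemma when $K$ is below any threshold that depends only on $\alpha$ and $z$.

Next, let $k\ge2$. By~\eqref{eq:growth} and~\eqref{eq:deficit}, we have $S^2\le4(\delta_k+\alpha)K/w$. There is thus a number $\Delta=\Delta(\alpha,z)\ge8/z$ such that, if $\delta_k>\Delta$, then~\eqref{eq:iter} with $w=\lceil K/\delta_k\rceil$ gives $\delta_{k+2w}\le\delta_k/2$. We start at $k=2$ and repeat this halving until the deficit is at most $\Delta$. The reciprocals of the deficits used have sum at most $2/\Delta$, so no step beyond
\begin{align*}
 2+4K/\Delta+2(1+\log_2\delta_2)
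\end{align*}
is needed. This number is at most $zK$ once $K$ exceeds a threshold that depends only on $\alpha$ and $z$.
\end{IEEEproof}

If $\iota<0$, then~\eqref{eq:thm1} holds for the given input with $c_0=0$. Otherwise, \eqref{eq:deficit} and Lemma~\ref{lem:deficit} give $\iota\le\delta_K\le c(0,1)$. This proves Theorem~\ref{thm:1}.

\section{High-SNR Converse}
\label{sec:converse}
Consider any sequence of channels as in Theorem~\ref{thm:2} with $P\to\infty$, and any inputs with $I(\ul X;\ul a_K)\ge\frac L2\log(P/2)$. No other inputs need to be considered. We show that the phases become uniform and that logarithmic averages of the amplitudes are conserved. We then integrate~\eqref{eq:growth}.

Fix $0<z<1/8$ and let $\set N=\{n:4zK<n\le K\}$. Implied constants may depend on $g$, $b$, $z$, and other fixed parameters, but not on $L$, $K$, or the input. The notation $\tilde O(\cdot)$ hides powers of $\log P$. Probabilities refer to $\av{\cdot}$.

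\subsection{Consequences of the Capacity Bound}
Since $\iota\ge-O(1)$, Lemma~\ref{lem:deficit} and~\eqref{eq:deficit} give $|\delta_k|=O(1)$ for $k\ge zK$. By~\eqref{eq:growth}, there is an $S=O(1)$ with $\av{J_{n-i}}\le S^2$ for $0\le i\le2zK$. Lemma~\ref{lem:phase} with $w_0=\lfloor zK\rfloor$ therefore applies to $\set N-i$ for all $0\le i\le w_0$. Since $|p_n|\le Q^{1/4}|s_n|+Q^{3/16}\chi|p_n|$, and by~\eqref{eq:dp}, we obtain
\begin{align}
 \av{\chi|p_n|}=O(1),\qquad\av{|p_{n-i}'|}=O(P^{1/4})\quad(0\le i\le w_0). \label{eq:apriori}
\end{align}

Let $\Pi$ be the proper Gaussian law with variance $Q$. By~\eqref{eq:deficit}, the divergence of $\ul y_n$ from $\Pi^L$ is $O(L)$. Expand it by the chain rule as $\sum_\ell\mathsf D_\ell$. By convexity, the divergence of sample $\ell$ from $\Pi$ is at most $\mathsf D_\ell$, and that of a pair $\ell\ne m$ from $\Pi^2$ is at most $\mathsf D_\ell+\mathsf D_m$. Write $r_\ell=|y_{n,\ell}|$. Then~\eqref{eq:event} gives, uniformly in $0<\epsilon<1$,
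\begin{align}
 \Pr\left[r<\epsilon\sqrt P\right]\le\frac{O(1)}{\log(1/\epsilon)},\qquad
 \Big\langle\sum_{m\ne\ell}|H_{\ell m}|\,\ind{|r_\ell^2-r_m^2|<P/\log P}\Big\rangle\to0 \label{eq:rare}
\end{align}
because the two events have Gaussian probabilities at most $\epsilon^2$ and $2/\log P$, respectively.

\subsection{Uniform Phases}
\begin{lemma}\label{lem:uniform}
We have $\bar p\to0$ in probability.
\end{lemma}
\begin{IEEEproof}
Fix $M\ge1$ and use~\eqref{eq:key} with $w=\lceil MK/\sqrt P\rceil$, so that $\tau=O(P^{-1/2})$.

\emph{Step 1: Regular samples.} Let $\bB$ be the entrywise magnitude of $K(\bU-{\bf I})$. Its row and column sums are $O(1)$. Put $Z=\max_kZ_k$ and $W=D_{n-w}+Z$, where $k$ ranges over the window. By~\eqref{eq:frame}, we have $\ul W\le\tau\bB(\ul r+\ul W)+\ul Z$ entrywise. Hence
\begin{align*}
 \ul W\le\ul V+\ul Z',\qquad\text{where}\quad\ul V=\sum_{i\ge1}(\tau\bB)^i\ul r,\quad\ul Z'=\sum_{i\ge0}(\tau\bB)^i\ul Z.
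\end{align*}
We have $\av{V^2}=O(1)$. By the inequalities of Doob and Minkowski, $\E{(Z')^q}=O(\tau^{q/2})$ for every fixed $q\ge2$. In particular, $\av{W^2}=O(1)$.

Call $\ell$ \emph{regular} if $\sqrt P/\log P\le r_\ell\le\sqrt P\log P$ and $V_\ell\le\log P$. Call a pair $(\ell,m)$ \emph{good} if both samples are regular and $|r_\ell^2-r_m^2|\ge P/\log P$. Let $\mu_\ell$ be the sum of $|H_{\ell m}|$ over those $m\ne\ell$ for which $(\ell,m)$ is not good. These notions depend only on the amplitudes of $\ul y_n$. By~\eqref{eq:rare} and Markov's inequality, $\ell$ is regular with probability tending to one, and $\av{\mu}\to0$.

At a regular sample we have $W\le2\log P$ unless $Z'>\log P$. The probability of the latter event decays faster than any power of $P$. Wherever we use $W\le2\log P$ below, the integrand is at most the magnitude of a score times a polynomial in $P$ and the $Z'$ of the one or two samples involved. By Cauchy--Schwarz, the exceptional event changes the stated bounds by a negligible amount, and we omit it.

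\emph{Step 2: The first two terms of~\eqref{eq:key}.} Restricted to regular samples, $A$ has average at most $2S+o(1)$. Also, $\theta_k=\tilde O(P^{-1/2})$ by~\eqref{eq:theta}, so $\theta_k|p_k'|$ has average $\tilde O(P^{-1/4})$ by~\eqref{eq:apriori}.

\emph{Step 3: Expansion of $\Omega_k$.} Expanding $\bU$, we have
\begin{align*}
 p_{i,\ell}'-p_{i,\ell}=\frac1K\sum_{m\ne\ell}{\rm Re}\left(H_{\ell m}y_{i,\ell}^*s_{i,m}-H_{\ell m}^*y_{i,m}^*s_{i,\ell}\right)
\end{align*}
up to an error with average magnitude $O(\sqrt P/K^2)$. By~\eqref{eq:frame}, we have $|y_{i,\ell}^*-\omega_{i,\ell}y_{n,\ell}^*|\le W_\ell$. Therefore, up to an error with average magnitude $O(\tau)$,
\begin{align}
 |\Omega_k|\le\sum_{m\ne\ell}|H_{\ell m}|\left(r_\ell|\Xi_{\ell m}|+r_m|\Xi_{m\ell}|\right),\qquad
 \Xi_{\ell m}=\frac1K\sum_{i=k+1}^{n-1}\En{\omega_{i,\ell}s_{i,m}}. \label{eq:Omega}
\end{align}
Put $\bar s_m=\frac1w\sum_{i=n-w}^{n-1}\En{|s_{i,m}|}$, so that $|\Xi_{\ell m}|\le\tau\bar s_m$. By Cauchy--Schwarz, the pairs that are not good contribute at most $\sqrt{\mu_\ell}\,\xi_2$, where
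\begin{align*}
 \xi_2=\tau r_\ell\Big(\sum_m|H_{\ell m}|\bar s_m^2\Big)^{1/2}+\tau\bar s_\ell\Big(\sum_m|H_{\ell m}|r_m^2\Big)^{1/2},\qquad\av{\xi_2}=O(1).
\end{align*}

\emph{Step 4: Cancellation for good pairs.} Put $\zeta_i=\En{\omega_{i,\ell}s_{i,m}}$ and $\varrho=\exp(jg(r_m^2-r_\ell^2)/K)$. Since $K\ge P^2$, we have $K|1-\varrho|\ge gP/(2\log P)$ for large $P$. The recursion~\eqref{eq:rec} at sample $m$ gives
\begin{align*}
 |\zeta_{i+1}-\varrho\zeta_i|\le\En{|s_{i,m}'-s_{i,m}|+\frac{2g}K|p_{i,m}'||a_{i,m}|+\left|e^{j(\phi_{i,m}-\phi_{i,\ell})}-\varrho\right||s_{i,m}|}.
\end{align*}
At a regular sample, \eqref{eq:frame} gives $|a_i|=\tilde O(\sqrt P)$ and $|\phi_i-gr^2/K|=\tilde O(\sqrt P/K)$. We now sum over the good pairs with weights $|H_{\ell m}|$ and average. In this sense, \eqref{eq:apriori} shows that $|\zeta_{i+1}-\varrho\zeta_i|$ is $\tilde O(P^{3/4}/K)$. Since
\begin{align*}
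 K(1-\varrho)\,\Xi_{\ell m}=\zeta_{k+1}-\zeta_n+\sum_{i=k+1}^{n-1}(\zeta_{i+1}-\varrho\zeta_i)
\end{align*}
the left-hand side is $O(1)+\tilde O(\tau P^{3/4})=\tilde O(P^{1/4})$ in the same sense. The same holds with $\ell$ and $m$ exchanged. The good pairs thus contribute $\tilde O(P^{1/2}P^{-1}P^{1/4})=o(1)$ to the average of~\eqref{eq:Omega}.

\emph{Step 5: Conclusion.} We have shown that, at regular samples,
\begin{align*}
 |p_n|\le\frac{\sqrt P}{Mr}\,\xi_1+\sqrt\mu\,\xi_2+\xi_3
\end{align*}
where the $\xi_i$ are nonnegative, $\av{\xi_1}\le S/g+o(1)$, $\av{\xi_2}=O(1)$, and $\av{\xi_3}\to0$. Regularity, $r$, and $\mu$ are functions of the variables on which $\bar p$ is conditioned. Hence $\bar p$ obeys the same bound, with each $\xi_i$ replaced by its conditional mean. For $\eta>0$, Markov's inequality and~\eqref{eq:rare} give
\begin{align*}
 \limsup_{P\to\infty}\Pr[\bar p>\eta]\le\frac{O(1)}{\log(1/\epsilon)}+\frac{O(1)}{\eta\epsilon M}
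\end{align*}
with constants that do not depend on $M$ or $\epsilon$. Let $M\to\infty$ and then $\epsilon\to0$.
\end{IEEEproof}

\subsection{Conserved Averages}
\begin{lemma}\label{lem:cons}
Uniformly in $\Lambda\ge P^{2/5}$ and $1\le k\le K$, we have
\begin{align*}
 \av{\log(r^2+\Lambda)}_k-\av{\log(r^2+\Lambda)}_K=O(P^{-1/10}).
\end{align*}
\end{lemma}
\begin{IEEEproof}
For $\ul a\in\mathbb C^L$, define
\begin{align*}
 \Psi=\sum_\ell\log(|a_\ell|^2+\Lambda),\qquad u_\ell=\frac{a_\ell}{|a_\ell|^2+\Lambda},\qquad\Phi=\frac1g\,\ul u^\dag\bH\ul u.
\end{align*}
Then $\nabla\Psi=2\ul u$ and $|u_\ell|\le\min(\Lambda^{-1/2},|a_\ell|/\Lambda,1/|a_\ell|)$. The map $\ul a\mapsto\ul u$ is $(1/\Lambda)$-Lipschitz. The entries of $\bH\ul u$ are $O(\Lambda^{-1/2})$, we have $\Phi=O(L/\Lambda)$, and the Hessians of $\Psi$ and $\Phi$ have norm $O(1/\Lambda)$. We follow $\Psi-\Phi$ through one step, with $\ul a=\ul a_k$.
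\begin{enumerate}
\item Linear step. From $\ul y_k$ to $\ul a$, the change of $\Psi$ is $\frac2K\ul u\cdot j\bH\ul a+O(\|\ul a\|^2/(\Lambda K^2))$. The change of $\Phi$ is $O(\sqrt L\,\|\ul a\|/(\Lambda^{3/2}K))$.
\item Nonlinear step. Here $\Psi$ is unchanged, and $u_\ell$ is multiplied by $e^{j\phi}$ with $\phi=g|a_\ell|^2/K$. We have $\phi u_\ell=\frac gK(a_\ell-\Lambda u_\ell)$ and $|e^{j\phi}-1-j\phi|\le\phi^{3/2}$. Since $\bH\ul u\cdot j\ul u=0$, the change of $\Phi$ is
\begin{align*}
 \frac2K\,\ul u\cdot j\bH\ul a+O\left(\frac{\|\ul a\|^2}{\Lambda^{1/2}K^{3/2}}+\frac{\|\ul a\|^2}{K^2}\right).
\end{align*}
\item Noise step. The means of $\Psi$ and $\Phi$ change by $O(L/(\Lambda K))$.
\end{enumerate}
The leading terms cancel in $\Psi-\Phi$. Summing over at most $K$ steps, we find that $\E{\Psi}/L$ changes by
\begin{align*}
 O\left(\frac1\Lambda+\frac{\sqrt P}{\Lambda^{3/2}}+\frac P{\sqrt{\Lambda K}}+\frac PK\right)=O(P^{-1/10}).
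\end{align*}
\end{IEEEproof}

\subsection{The Sharp Constant}
Fix $0<\epsilon<1$ and $R>4$, and define
\begin{align*}
 \psi(r)=\frac{(r^2+\epsilon P)^{3/8}}{(r^2+P^{2/5})^{7/8}},\qquad
 f_k=\log(2\pi\sqrt{\pi e})-\av{\log\psi}_K-h_k.
\end{align*}
In~\eqref{eq:hbounds}, choose $q(y)$ proportional to $\psi(|y|)e^{-|y|^2/(2Q)}$. Since $r\psi(r)\le(1+\epsilon Q/r^2)^{3/8}$, the normalizing integral is at most $2\pi\sqrt{\pi Q/2}\,e^{\epsilon'}$. Here $e^{\epsilon'}=\E{(1+\epsilon/\nu^2)^{3/8}}$ for a standard normal $\nu$, so that $\epsilon'\to0$ as $\epsilon\to0$. We thus have
\begin{align}
 \tfrac1LI(\ul X;\ul a_K)\le\tfrac12\log(Q/2)+f_K+\epsilon'. \label{eq:dual}
\end{align}

To bound $f_K$, put
\begin{align*}
 \xi=\frac{(1+R/r)(1+\pi\bar p)}{r\psi(r)}.
\end{align*}
We have $1/(r\psi)=O(\chi)$ for $r\ge P^{1/5}$. We have $\psi\ge1$ for $r<P^{1/5}$ and large $P$, because $3/8>7/20$. Hence
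\begin{align*}
 \xi\le O(1)\,(1+R/r)\,(1+1/r+\chi\bar p+\bar p/r).
\end{align*}
The averages of $1/r$ and $\bar p/r$ are at most $S$, so~\eqref{eq:apriori} and Cauchy--Schwarz give $\av{\sqrt\xi}=O(1)$. Thus $\log^+\xi$ is uniformly integrable. It tends to zero in probability by Lemma~\ref{lem:uniform}, by~\eqref{eq:rare}, and because $r\psi\ge(1+P^{2/5}/r^2)^{-7/8}$. It follows that $\av{\log^+\xi}\to0$.

Combining this with~\eqref{eq:polar} and Lemma~\ref{lem:cons}, we obtain numbers $\eta_n\ge0$ with $\av{\eta_n}\to0$ such that
\begin{align}
 f_n\le\log\frac{\sqrt{J_n}+2/R}{\sqrt2}+\eta_n,\qquad n\in\set N. \label{eq:fJ}
\end{align}
We may suppose that $f_K\ge0$. The $f_n$ are decreasing, so averaging~\eqref{eq:fJ} gives $f_K=O(1)$. Since $f_n-f_K=\delta_n-\delta_K$, we have $0\le f_n\le O(1)$ on $\set N$. Now~\eqref{eq:fJ} implies $J_n\ge2c_ne^{2f_n}$ with $c_n=\max(0,1-2\eta_n-4/R)$. By~\eqref{eq:growth}, we have
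\begin{align*}
 e^{-2f_n}-e^{-2f_{n-1}}\ge e^{-2f_n}\left(1-\exp\left(-c_ne^{2f_n}/K\right)\right)\ge\frac{c_n}K\left(1-O(1/K)\right).
\end{align*}
Summing over $\set N$ gives $e^{-2f_K}\ge(1-4z)(1-4/R)-o(1)$. We insert this into~\eqref{eq:dual}, let $P\to\infty$, and then let $z\to0$, $\epsilon\to0$, and $R\to\infty$. This proves the upper bound in~\eqref{eq:thm2}.

\section{High-SNR Achievability}
\label{sec:ach}
A lower bound that is uniform in $L$ must keep rare resonances between samples from spreading through a long block. We therefore use a half-Gaussian amplitude with a small separation between the powers of nearby samples. In this section, implied constants depend only on $g$, $b$, and a small fixed $\epsilon>0$, and $\av{\cdot}$ averages over $\ell$ and the randomness.

\subsection{Input Distribution}
Draw $t_1,\ldots,t_L$ in turn. Given its predecessors, $t_\ell$ is the square of a standard normal variable, conditioned on
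\begin{align*}
 \epsilon\le t_\ell\le1/\epsilon,\qquad|t_\ell-t_m|\ge\epsilon^2d(\ell,m)^{-3/2}\quad\text{for all }m<\ell.
\end{align*}
The second condition excludes a set of length at most $11\epsilon^2$, and the density on $[\epsilon,\infty)$ is at most $\epsilon^{-1/2}$. The conditioning event therefore has probability at least $1-\epsilon'$, where $\epsilon'$ depends only on $\epsilon$ and tends to zero with it. Put $|X_\ell|^2=(1-\epsilon')Pt_\ell$ and use independent uniform phases. The power constraint is met. The conditional means of the $t_\ell$ are at least $1-\sqrt{3\epsilon'}$, so the chain rule gives
\begin{align}
 \tfrac1Lh(|X_1|,\ldots,|X_L|)\ge\tfrac12\log(\pi eP/2)-\epsilon'' \label{eq:hin}
\end{align}
where $\epsilon''\to0$ as $\epsilon\to0$.

Let $G_{\ell m}=\big||X_\ell|^2-|X_m|^2\big|\le P/\epsilon$. We claim that, for all $G>0$,
\begin{align}
 \mu_\ell(G):=\sum_{m\ne\ell}|H_{\ell m}|\,\ind{G_{\ell m}\le G}=O\left(\min(1,G/P)^{4/3}\right). \label{eq:pack}
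\end{align}
Indeed, consider sample $\ell$ together with the samples at a distance in $[2^i,2^{i+1})$ from it. Their powers are separated by at least $G_i=(1-\epsilon')\epsilon^2P2^{-3(i+2)/2}$. At most $2\lfloor G/G_i\rfloor$ of them have $m\ne\ell$ and $G_{\ell m}\le G$. By~\eqref{eq:decay}, $\mu_\ell(G)$ is at most the sum of $2b\,4^{-i}G/G_i$ over those $i$ with $G_i\le G$. This geometric sum is $O((G/P)^{4/3})$.

\subsection{Output Amplitudes}
We condition on $\ul X$, and all estimates are uniform in its value. We have $|y_n|\le|X|+D_0+Z_0$ by~\eqref{eq:frame}, and the row sums of $\bB$ are bounded. Minkowski's inequality and Gr\"onwall's lemma thus show that the $q$th absolute moment of every $y_{k,\ell}$ and $a_{k,\ell}$ is $O(P^{q/2})$ for each fixed $q$.

Let $\nu_k$ be the component of $v_k$ in the direction of $N(\ul a_{k-1})_\ell$. The $\nu_k$ are independent real Gaussian variables with variance $1/(2K)$. Write
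\begin{align*}
 \Delta_n=|a_n|^2-|X|^2=\set M_n+\set E_n,\qquad\set M_n=2\sum_{k=1}^n|a_{k-1}|\nu_k.
\end{align*}
The martingale $\set M_n$ has second moment $O(P)$. Expanding $\bU$ gives, up to an error with mean magnitude $O(1)$,
\begin{align}
 \set E_{n,\ell}=-\frac2K\sum_{k=1}^n\sum_{m\ne\ell}{\rm Im}\left(H_{\ell m}a_{k,\ell}^*a_{k,m}\right). \label{eq:err}
\end{align}

\begin{lemma}\label{lem:amp}
We have $\av{|\set E_n|}=O(P^{1/3})$ for all $n\le K$.
\end{lemma}
\begin{IEEEproof}
The pairs with $G_{\ell m}<\sqrt P$ contribute $O(P\mu_\ell(\sqrt P))=O(P^{1/3})$ to the mean magnitude of~\eqref{eq:err}.

Now consider a pair with $G=G_{\ell m}\ge\sqrt P$. Fix a smooth $\eta:\mathbb R\to[0,1]$ that is $0$ on $[-\frac14,\frac14]$ and $1$ outside $(-\frac12,\frac12)$. For $\ul a\in\mathbb C^L$, define
\begin{align*}
 u=|a_m|^2-|a_\ell|^2,\qquad F(\ul a)=a_\ell^*a_m\,\frac{\eta(u/G)}u.
\end{align*}
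The $i$th derivative of $\eta(u/G)/u$ is $O(G^{-i-1})$. By the moment bounds and $\sqrt P\le G\le P/\epsilon$, the function $F$ and its first two derivatives have sizes $O(P/G)$, $O(P^{3/2}/G^2)$, and $O(P^2/G^3)$ along the propagation, in every fixed moment. The three steps act as follows.
\begin{enumerate}
\item Nonlinear step. This multiplies $F$ by $e^{jgu/K}$. The change is $\frac{jg}Ka_\ell^*a_m\eta(u/G)$, up to an error with mean magnitude $O(P^2/K^2)$.
\item Noise step. The first-order changes form a martingale of total root-mean-square size $O(P^{3/2}/G^2)$. The remainders have total mean magnitude $O(P^2/G^3)$.
\item Linear step. Each sample moves by $O(\sqrt P/K)$, so the changes have total mean magnitude $O(P^2/G^2)$.
\end{enumerate}
We telescope from $\ul a_1$ to $N(\ul a_n)$ and use $K\ge P^2$ to obtain
\begin{align*}
 \E{\Big|\frac1K\sum_{k=1}^na_{k,\ell}^*a_{k,m}\,\eta(u_k/G)\Big|}=O(P^2/G^2).
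\end{align*}
Summing over dyadic ranges of $G\ge\sqrt P$ and using~\eqref{eq:pack}, we see that these terms contribute $O(P^{1/3})$.

It remains to bound the terms with the factor $1-\eta(u_k/G)$. This factor vanishes unless $|\Delta_{k,\ell}|$ or $|\Delta_{k,m}|$ exceeds $G/4$. Hence
\begin{align*}
 |a_{k,\ell}a_{k,m}|\,(1-\eta(u_k/G))\le\sum_{i\in\{\ell,m\}}\left(P/\epsilon+|\Delta_{k,i}|\right)\ind{G<4|\Delta_{k,i}|}.
\end{align*}
We sum with weights $|H_{\ell m}|$ and average over $\ell$. The result is at most
\begin{align*}
 2\av{(P/\epsilon+|\Delta_k|)\,\mu(4|\Delta_k|)}
 &\overset{(a)}{\le}O(1)\av{\min\left(|\Delta_k|,P^{-1/3}|\Delta_k|^{4/3}\right)}\\
 &\overset{(b)}{\le}O(1)\av{|\set E_k|+P^{-1/3}|\set M_k|^{4/3}}=O\left(\av{|\set E_k|}+P^{1/3}\right)
\end{align*}
where $(a)$ uses~\eqref{eq:pack} and $(b)$ uses $|\Delta_k|\le2\max(|\set E_k|,|\set M_k|)$. We conclude that
\begin{align*}
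 \av{|\set E_n|}\le O(P^{1/3})+\frac{O(1)}K\sum_{k=1}^n\av{|\set E_k|}.
\end{align*}
The term $k=n$ can be absorbed on the left because $K$ is large, and Gr\"onwall's lemma completes the proof.
\end{IEEEproof}

\subsection{Mutual Information}
Lemma~\ref{lem:amp} gives $\av{|\Delta_k|}=O(\sqrt P)$. Let $\nu=\sum_{k=1}^K\nu_k$, which is Gaussian with variance $1/2$. Since $(|a_k|-|X|)^2\le|\Delta_k|$, we have $\av{(\set M_K-2|X|\nu)^2}=O(\sqrt P)$. Therefore
\begin{align*}
 \av{\left|\frac{\Delta_K}{2|X|}-\nu\right|}=O(P^{-1/6}).
\end{align*}
Choose a density $q$ on $\mathbb R$ with $\log q$ Lipschitz and $\E{-\log q(\nu)}\le\frac12\log(\pi e)+\epsilon$. A Gaussian density with exponential tails attached far from the origin will do. The entropy of a phase is at most $\log(2\pi)$, so
\begin{align*}
 \tfrac1Lh(\ul a_K|\ul X)&\le\av{\log(2\pi|X|)}+\av{-\log q\left(\Delta_K/(2|X|)\right)}\\
 &\le\av{\log(2\pi|X|)}+\tfrac12\log(\pi e)+\epsilon+o(1).
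\end{align*}
No step of the cascade decreases entropy, so~\eqref{eq:hin} gives
\begin{align*}
 \tfrac1Lh(\ul a_K)\ge\tfrac1Lh(\ul X)\ge\av{\log(2\pi|X|)}+\tfrac12\log(\pi eP/2)-\epsilon''.
\end{align*}
Subtracting, we have $C\ge\frac12\log(P/2)-\epsilon-\epsilon''-o(1)$. Letting $\epsilon\to0$ completes the proof of Theorem~\ref{thm:2}.

\section{Discussion}
\label{sec:discussion}
\subsection{Spectral Efficiency}
The cascade carries $BC$ nats per second. If one normalizes by $B$, as proposed in~\cite{KYK}, then the two theorems are statements about spectral efficiency. We may rewrite~\eqref{eq:thm1} as
\begin{align*}
 C\le\log(1+P)-\frac12\log\frac{|g|(1+P)}{1+|g|+\beta}+c_0.
\end{align*}
Here $|g|P$ is the mean nonlinear phase of the launch signal, and $\beta$ is the dispersive phase at the band edge. The bound of~\cite{KYK} can thus be tight to within a constant only while the nonlinear phase is at most a constant multiple of $1+|g|+\beta$.

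Theorem~\ref{thm:1} holds for every $B$, with $\beta$ proportional to $B^2$. Theorem~\ref{thm:2} keeps $B$ fixed, as does~\cite{SY}. At very high power, spectral broadening fills the simulation band, and the cascade should then be regarded as a channel model in its own right.

\subsection{Extensions and Limitations}
First, the proof of Theorem~\ref{thm:1} uses the linear step only through its unitarity and the bound $\|\bU-{\bf I}\|\le\beta/K$. It covers dispersion of any order, as well as linear coupling between modes with separate nonlinearities. The converse in Theorem~\ref{thm:2} needs only bounded absolute row sums of $\bH$.

Second, the hypotheses $K\ge2$ and $g\ne0$ are necessary, since otherwise $C=\log(1+P)$. Theorem~\ref{thm:2} shows that the pre-log $1/2$ in~\eqref{eq:thm1} cannot be lowered.

Third, we have not optimized $c_0$. The value given by the proof is large, and we claim no numerical improvement at the SNRs of present systems.

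Finally, we have not determined the capacity for $2\le K<P^2$. Theorem~\ref{thm:1} applies in this range, but the results of~\cite{Yousefi,SY} suggest that the capacity is smaller when the steps are very coarse.

\section{Conclusions}
\label{sec:conclusions}
For every split-step cascade with Kerr nonlinearity and at least two steps, the capacity per sample is at most $\frac12\log(1+\SNR)$ plus a constant that does not depend on the number of steps or samples. With second-order dispersion and fine steps, the capacity is $\frac12\log(\SNR/2)+o(1)$ for all block lengths. At a fixed sampling rate and high power, the cascade therefore has the same asymptotic capacity as the memoryless channel with uniform phase noise.

\begin{thebibliography}{99}

\bibitem{KYK}
G.~Kramer, M.~I. Yousefi, and F.~R. Kschischang, ``Upper bound on the capacity of a cascade of nonlinear and noisy channels,'' in {\em IEEE Inf.\ Theory Workshop}, Jerusalem, 2015, arXiv:1503.07652.

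\bibitem{YKK}
M.~I. Yousefi, G.~Kramer, and F.~R. Kschischang, ``Upper bound on the capacity of the nonlinear Schr\"odinger channel,'' in {\em Can.\ Workshop Inf.\ Theory}, 2015, arXiv:1502.06455.

\bibitem{KAD}
K.~Keykhosravi, E.~Agrell, and G.~Durisi, ``Rates achievable on a fiber-optical split-step Fourier channel,'' arXiv:1512.01843, 2015.

\bibitem{SY}
M.~Sefidgaran and M.~Yousefi, ``Lower bound on the capacity of the continuous-space SSFM model of optical fiber,'' {\em IEEE Trans.\ Inf.\ Theory}, vol.~68, 2022, arXiv:2011.11341.

\bibitem{YK}
M.~I. Yousefi and F.~R. Kschischang, ``On the per-sample capacity of nondispersive optical fibers,'' {\em IEEE Trans.\ Inf.\ Theory}, vol.~57, no.~11, 2011.

\bibitem{KDA}
K.~Keykhosravi, G.~Durisi, and E.~Agrell, ``Accuracy assessment of nondispersive optical perturbative models through capacity analysis,'' {\em Entropy}, vol.~21, no.~8, 2019.

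\bibitem{Yousefi}
M.~I. Yousefi, ``The asymptotic capacity of the optical fiber,'' arXiv:1610.06458, 2016.

\bibitem{Villani}
C.~Villani, ``Hypocoercivity,'' {\em Mem.\ Amer.\ Math.\ Soc.}, vol.~202, no.~950, 2009.

\bibitem{FJ}
J.~Fontbona and B.~Jourdain, ``A trajectorial interpretation of the dissipations of entropy and Fisher information for stochastic differential equations,'' {\em Ann.\ Probab.}, vol.~44, 2016, arXiv:1107.3300.

\bibitem{DH}
W.~De~Roeck and F.~Huveneers, ``Asymptotic localization of energy in nondisordered oscillator chains,'' {\em Comm.\ Pure Appl.\ Math.}, vol.~68, 2015, arXiv:1305.5127.

\bibitem{LM}
A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' {\em IEEE Trans.\ Inf.\ Theory}, vol.~49, no.~10, pp.~2426--2467, 2003.

\bibitem{Lapidoth}
A.~Lapidoth, ``On phase noise channels at high SNR,'' in {\em IEEE Inf.\ Theory Workshop}, Bangalore, 2002.

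\bibitem{Cover}
T.~M. Cover and J.~A. Thomas, {\em Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Cordero}
D.~Cordero-Erausquin, ``Some applications of mass transport to Gaussian-type inequalities,'' {\em Arch.\ Ration.\ Mech.\ Anal.}, vol.~161, pp.~257--269, 2002.

\end{thebibliography}

\end{document}
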